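\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}

\title[Complex projection bodies]{A short proof of the characterization of complex projection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The continuous, translation invariant, $\SL(m,\C)$-contravariant Minkowski valuations were classified for $m\geq 3$ by Abardia and Bernig. A short proof of their theorem is given. In place of the theory of smooth valuations, it compares two ways of writing the unit ball of $\C^2$ as a Minkowski integral.
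\end{abstract}

\thanks{{\it MSC classification}: 52B45, 52A39}

\maketitle

\section{Introduction}

For a finite-dimensional real vector space $V$, write $\K(V)$ for the set of its convex bodies (non-empty compact convex subsets) with the Hausdorff topology. A map $Z$ from $\K(V)$ to an abelian semigroup is a {\it valuation} if
\begin{displaymath}
 Z(K\cup L)+Z(K\cap L)=ZK+ZL
\end{displaymath}
for all convex bodies $K,L$ with convex union. If the semigroup is $\K(V^*)$ with Minkowski addition, one speaks of a {\it Minkowski valuation}. It is {\it contravariant} under a group of linear maps if $Z(gK)=g^{-*}ZK$ for all $g$ in that group.

By a theorem of Ludwig \cite{ludwig02,ludwig05}, the continuous, translation invariant, $\SL(V)$-contravariant Minkowski valuations are the non-negative multiples of the projection body operator. Abardia and Bernig \cite{abardia_bernig} found the complex counterpart. In its statement, $W^*$ is the real dual of $W$ and $C\cdot w:=\{cw \mid c\in C\}$.

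\begin{MainTheorem}[Abardia--Bernig]\label{thm_main}
Let $\dim_\C W=m\geq 3$. The continuous, translation invariant, $\SL(W,\C)$-contravariant Minkowski valuations $Z:\K(W)\to\K(W^*)$ are exactly the maps $\Pi_C$, $C\in\K(\C)$, defined by
\begin{displaymath}
 h(\Pi_CK,w)=V(K[2m-1],C\cdot w),\quad w\in W.
\end{displaymath}
The map $\Pi_C$ determines $C$ up to a translation.
\end{MainTheorem}

See \cite{abardia12} for the covariant case, \cite{abardia15} for $m=2$, \cite{abdk} for tensor valuations, and \cite{abardia_bernig,haberl} for inequalities satisfied by $\Pi_C$.

The proof in \cite{abardia_bernig} first excludes all degrees of homogeneity other than $2m-1$ and then determines the valuations of that degree. We keep this plan and simplify both parts.

In the first part, the hard degree is $m-1$. It is excluded in \cite{abardia_bernig} by means of Alesker's theorem that valuations invariant under a compact group acting transitively on the sphere are smooth \cite{alesker07}. Smoothness plays the same role in \cite{abardia12,abdk}. We use instead that the unit ball of $\C^2$ is a Minkowski integral of discs and also one of double cones. A certain constant $c$ can therefore be computed in two ways, and the outcome is $3c=\pi c$ (Lemma \ref{lemma_ball}). The statement of this lemma also follows from \cite[Theorem 1.3]{abdk}; its elementary proof is, to our knowledge, new.

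In the second part, a valuation is represented by a function $f$ which is only defined up to linear functions. We work with $f(\xi)+f(\eta)+f(-\xi-\eta)$, which has no such ambiguity. One choice of basis then replaces Lemma 3.1 of \cite{abardia_bernig} and the analysis of $f$ along fibers that builds on it. Minkowski's existence theorem is not needed either.

The only results on valuations that we quote are the classical Theorems \ref{thm_decomposition}--\ref{thm_simple} below, none of which involves a linear group. Theorem \ref{thm_simple} takes the place of Klain's injectivity theorem. It lets us treat directly the valuations whose values are single points, which the average over $S^1$ used in \cite{abardia_bernig} sends to $\{0\}$.

Several ideas are borrowed. The scaling rule \eqref{eq_scaling}, the resulting case distinction, and the use of three normal vectors with sum zero to prove convexity come from \cite{abardia_bernig}. Passing to the component of lowest degree is a device of Schneider and Schuster \cite{schneider_schuster}. Lemma \ref{lemma_test} is a variant of a lemma in their paper, and testing on triangular prisms goes back to Schneider \cite{schneider96}. Theorem \ref{thm_simple} was applied to the case $m=2$ by Abardia \cite{abardia15}.

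\section{Background and notation}

In this section $V$ is a real vector space of dimension $n$ with a fixed volume. Homogeneous always means positively homogeneous. Our general reference is \cite{schneider_book}.

\subsection{Support functions}

The support functions $h_K=h(K,\cdot)$ of the bodies $K\in\K(V)$ are exactly the sublinear functions on $V^*$. A sublinear function $h$ satisfies $h(\xi)+h(-\xi)\geq 0$. Consequently, if $h$ vanishes on some subspaces which together span $V^*$, then $h\leq0$ and hence $h=0$.

The {\it Minkowski integral} of a continuous family of convex bodies over a compact parameter space is defined by integrating support functions. It is a limit of Riemann sums, so every continuous Minkowski linear functional commutes with it.

\subsection{Mixed volumes}

Let $f:V^*\to\R$ be continuous and $1$-homogeneous. In terms of a scalar product inducing the given volume, and the surface area measure $S(K,\cdot)$, put
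\begin{displaymath}
 V(K[n-1],f):=\frac1n\int_{S^{n-1}}f\,dS(K,\cdot).
\end{displaymath}
This does not depend on the scalar product and vanishes for linear $f$. For $f=h_L$ it is the mixed volume $V(K[n-1],L)$. If $g$ is linear and preserves volume, then
\begin{equation}\label{eq_transform}
 V((g^{-1}K)[n-1],f)=V(K[n-1],f\circ g^*).
\end{equation}

We set
\begin{displaymath}
 \delta f(\xi,\eta):=f(\xi)+f(\eta)+f(-\xi-\eta).
\end{displaymath}
Then $\delta f=0$ if and only if $f$ is linear. Indeed, if $\delta f=0$, taking $\eta=0$ shows that $f$ is odd, and so $f$ is additive.

The function $\delta f$ can be read off from triangular prisms. Complete two linearly independent functionals $\xi,\eta$ to a basis $\xi,\eta,x_3,\ldots,x_n$ of $V^*$, and let
\begin{displaymath}
 P_t:=\{\xi\leq0,\ \eta\leq0,\ \xi+\eta\geq-t,\ 0\leq x_3,\ldots,x_n\leq 1\},\quad t>0.
\end{displaymath}
If we regard these coordinates as orthonormal, three facets of $P_t$ have the area-weighted outer normals $t\xi$, $t\eta$, $-t(\xi+\eta)$, and the others have area $t^2/2$. Hence there is $a>0$, independent of $f$, with
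\begin{equation}\label{eq_prism}
 \lim_{t\to0}t^{-1}V(P_t[n-1],f)=a\,\delta f(\xi,\eta).
\end{equation}

\subsection{Translation invariant valuations}

Let $\Val=\Val(V)$ be the space of continuous, translation invariant, real-valued valuations, and $\Val_k$ the subspace of those which are homogeneous of degree $k$. The next three theorems can also be found in \cite[Sections 6.3 and 6.4]{schneider_book}.

\begin{Theorem}[Hadwiger \cite{hadwiger}, McMullen \cite{mcmullen77}]\label{thm_decomposition}
\mbox{}
\begin{enumerate}[i)]
\item $\Val=\Val_0\oplus\dots\oplus\Val_n$, where $\Val_0$ consists of the constants and $\Val_n$ of the multiples of $\vol$.
\item For $\phi\in\Val$, the value $\phi(K+tL)$ is a polynomial in $t\geq0$.
\item For $\phi\in\Val_2$, the polarization $\phi(K,L):=\frac12\left(\phi(K+L)-\phi(K)-\phi(L)\right)$ is Minkowski linear in each argument.
\end{enumerate}
\end{Theorem}

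\begin{Theorem}[McMullen \cite{mcmullen80}]\label{thm_top}
Every $\phi\in\Val_{n-1}$ equals $V(\cdot\,[n-1],f)$ for a continuous $1$-homogeneous $f:V^*\to\R$. Two such functions $f$ differ by a linear function.
\end{Theorem}

\begin{Theorem}[Klain \cite{klain95}, Schneider \cite{schneider96}]\label{thm_simple}
If $\phi\in\Val$ vanishes on all bodies of dimension less than $n$, then $\phi=c\vol+V(\cdot\,[n-1],f)$ with $c\in\R$ and $f$ continuous, odd and $1$-homogeneous.
\end{Theorem}

We add two simple facts. A {\it $k$-prism} is the Minkowski sum of a triangle and $k-1$ segments, all of which may be degenerate.

\begin{Lemma}\label{lemma_test}
If $k\geq1$ and $\phi\in\Val_k$ vanishes on all $k$-prisms, then $\phi=0$.
\end{Lemma}

\begin{proof}
Otherwise, take a subspace $E$ of least dimension $d$ with $\phi|_E\neq0$. By Theorem \ref{thm_simple} and homogeneity, either $d=k$ and $\phi|_E=c\vol$, or $d=k+1$ and $\phi|_E=V(\cdot\,[d-1],f)$. In the first case $c=0$, because a $k$-dimensional parallelotope is a $k$-prism. In the second case the bodies $P_t\subset E$ are $k$-prisms, so $\delta f=0$ by \eqref{eq_prism} and continuity, and $f$ is linear. Either way $\phi|_E=0$, a contradiction.
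\end{proof}

\begin{Lemma}\label{lemma_projection}
Let $V=H\oplus\R e$, let $p:V\to H$ be the projection along $e$, and let $I=[0,e]$. For $\phi\in\Val$ and $K\in\K(V)$,
\begin{displaymath}
 \phi(K+I)-\phi(K)=\phi(pK+I)-\phi(pK).
\end{displaymath}
\end{Lemma}

\begin{proof}
Translate $K$ along $e$ into $H+\R_{\geq0}e$ and let $M:=\bigcup_{x\in K}[px,x]$, a convex body. Then $M+I$ is the union of $M$ and $K+I$, which intersect in $K$. It is also the union of $M+e$ and $pK+I$, which intersect in $pK+e$. Hence both sides equal $\phi(M+I)-\phi(M)$.
\end{proof}

\section{Proof of the characterization}

\begin{Lemma}\label{lemma_ball}
Let $\nu\in\Val(\C^2)$ be non-negative, and suppose that $\nu(gK)=(\det g)\,\nu(K)$ whenever $g\in\GL(2,\C)$ has real positive determinant. Then $\nu([0,e_1]+[0,e_2])=0$ for the standard basis $e_1,e_2$.
\end{Lemma}

\begin{proof}
Taking scalar $g$ shows that $\nu\in\Val_2$. Its polarization obeys the same rule, $\nu(gK,gL)=(\det g)\,\nu(K,L)$. Let $B$ be the unit ball of $\C^2$, let $D_j$ be the unit disc in $\C e_j$, let $p_j$ be the coordinate projection onto $\C e_j$, and put $c:=\nu(D_1,D_2)$.

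The map $g=\diag(t,1)$, $t>0$, multiplies $D_1$ by $t$, so $\nu(gK,D_1)=\nu(K,D_1)$. Letting $t\to0$, and arguing likewise for $D_2$, we find
\begin{equation}\label{eq_disc}
 \nu(K,D_1)=\nu(p_2K,D_1),\qquad \nu(K,D_2)=\nu(p_1K,D_2).
\end{equation}

{\it The ball as an integral of discs.} On the unit sphere of $\C^2$, the function $|u_1|^2$ is uniformly distributed in $[0,1]$, so $h(D_1,u)=|u_1|$ has mean value $\frac23$. Thus $\int_{\SU(2)}gD_1\,dg=\frac23B$ for the Haar probability measure. Since $\nu(B,gD_1)=\nu(B,D_1)=c$ for $g\in\SU(2)$ by \eqref{eq_disc}, we obtain
\begin{equation}\label{eq_three}
 \nu(B)=\frac32\,c.
\end{equation}

{\it The ball as an integral of double cones.} Let
\begin{displaymath}
 X_\theta:=\conv\big((\cos\theta)D_1\cup(\sin\theta)D_2\big),\quad 0\leq\theta\leq\pi/2,
\end{displaymath}
so that $h(X_\theta,u)=\max(|u_1|\cos\theta,|u_2|\sin\theta)$. If $|u_1|=\sin\omega$ and $|u_2|=\cos\omega$ with $0\leq\omega\leq\pi/2$, then
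\begin{displaymath}
 \int_0^{\pi/2}h(X_\theta,u)\,d\theta=\sin\omega\int_0^\omega\cos\theta\,d\theta+\cos\omega\int_\omega^{\pi/2}\sin\theta\,d\theta=1.
\end{displaymath}
Therefore $B=\int_0^{\pi/2}X_\theta\,d\theta$.

Fix $0<\theta\leq\tau<\pi/2$ and put $A:=(\cos\theta)D_1$, $A':=(\sin\tau)D_2$. We claim that
\begin{equation}\label{eq_dissection}
 (X_\theta+A')\cup(A+X_\tau)=X_\theta+X_\tau,\qquad (X_\theta+A')\cap(A+X_\tau)=A+A'.
\end{equation}
This is a statement about polygons. Each body involved is determined by its image under $z\mapsto(x,y)=(|z_1|,|z_2|)$, and is the union of the bodies $xD_1+yD_2$ over this image. Sums, unions and intersections may therefore be computed on the images. Because $\theta\leq\tau$, the image of $X_\theta+X_\tau$ is the quadrilateral with vertices
\begin{displaymath}
 (0,0),\quad(\cos\theta+\cos\tau,0),\quad(\cos\theta,\sin\tau),\quad(0,\sin\theta+\sin\tau).
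\end{displaymath}
The images of $X_\theta+A'$ and $A+X_\tau$ are its parts $x\leq\cos\theta$ and $y\leq\sin\tau$. These cover the quadrilateral and meet in a rectangle, the image of $A+A'$. This gives \eqref{eq_dissection}.

Apply the valuation property to \eqref{eq_dissection} and expand by bilinearity. The result is
\begin{displaymath}
 \nu(X_\theta,X_\tau)=\nu(X_\theta,A')+\nu(A,X_\tau)-\nu(A,A')=c\cos\theta\sin\tau,
\end{displaymath}
since each of the three middle terms equals $\nu(A,A')$ by \eqref{eq_disc}. Hence
\begin{equation}\label{eq_pi}
 \nu(B)=2c\int_0^{\pi/2}\!\!\int_0^\tau\cos\theta\sin\tau\,d\theta\,d\tau=\frac\pi2\,c.
\end{equation}

Together, \eqref{eq_three} and \eqref{eq_pi} force $c=0$. Now $\nu$ vanishes on segments, as each segment $[0,v]$ is fixed by a map of determinant $2$. Using $D_j=\frac12\int_0^{2\pi}[0,e^{i\alpha}e_j]\,d\alpha$, we get
\begin{displaymath}
 0=c=\frac18\int_0^{2\pi}\!\!\int_0^{2\pi}\nu\big([0,e^{i\alpha}e_1]+[0,e^{i\beta}e_2]\big)\,d\alpha\,d\beta.
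\end{displaymath}
The integrand is continuous and non-negative, so it vanishes identically.
\end{proof}

From now on, $W$ is a complex vector space of dimension $m\geq3$.

\begin{Lemma}\label{lemma_degree}
Let $1\leq k\leq 2m-2$ and $\mu:\K(W)\times W\to\R$. Suppose that each $\mu(\cdot,w)$ lies in $\Val_k$, that each $\mu(K,\cdot)$ is sublinear, and that $\mu(gK,gw)=\mu(K,w)$ for $g\in\SL(W,\C)$. Then $\mu=0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lemma_test}, it suffices to show that $\mu(K,\cdot)=0$ for $k$-prisms $K$. A map $g\in\GL(W,\C)$ with $\det g>0$ is $(\det g)^{1/m}$ times an element of $\SL(W,\C)$. Therefore
\begin{equation}\label{eq_scaling}
 \mu(gK,gw)=(\det g)^q\mu(K,w),\qquad q:=\frac{k+1}m\in(0,2).
\end{equation}

\noindent{\bf Case $k\neq m-1$.} Here $q$ is not an integer. Let $H$ be a complex hyperplane, $L\in\K(H)$, $e\notin H$ and $I=[0,e]$. Apply \eqref{eq_scaling} to the map which is the identity on $H$ and sends $e$ to $te$, $t>0$. This gives
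\begin{displaymath}
 \mu(L+tI,w)=\begin{cases}t^{q}\,\mu(L+I,w),& w\in H,\\ t^{q-1}\mu(L+I,w),& w\in\C e.\end{cases}
\end{displaymath}
The left side is a polynomial in $t$, so it is zero for these $w$. By sublinearity and continuity,
\begin{equation}\label{eq_split}
 \mu(L+I,\cdot)=\mu(L,\cdot)=0.
\end{equation}

Let $E$ be a real hyperplane of $W$. Then $H:=E\cap iE$ is a complex hyperplane of $W$ and has real codimension one in $E$. By \eqref{eq_split} and Lemma \ref{lemma_projection}, we have $\mu(M+[0,e],\cdot)=\mu(M,\cdot)$ for all $M\in\K(E)$ and $e\in E\setminus H$. By continuity this holds for all $e\in E$.

A $k$-prism $K$ has dimension at most $k+1\leq2m-1$, so a translate of it lies in some $E$. Removing its segments one by one gives $\mu(K,\cdot)=\mu(\Delta,\cdot)$ for a triangle $\Delta$. Since $m\geq3$, a translate of $\Delta$ lies in a complex hyperplane, and $\mu(\Delta,\cdot)=0$ by \eqref{eq_split}.

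\medskip
\noindent{\bf Case $k=m-1$.} Here $q=1$. By continuity and translation invariance, we may assume that
\begin{displaymath}
 K=\conv(0,e_1,e_2)+R,\qquad R:=[0,e_3]+\dots+[0,e_m],
\end{displaymath}
for a complex basis $e_1,\ldots,e_m$ of $W$. Put $Q:=[0,e_1]+[0,e_2]+R$ and
\begin{displaymath}
 b(M,w):=\mu(M,w)+\mu(M,-w)\geq0.
\end{displaymath}

For $w\in\C e_m$, consider the valuation $\nu(L):=b(L+R,w)$ on $\C e_1\oplus\C e_2$. Applying \eqref{eq_scaling} to the maps that preserve this plane and fix $e_3,\ldots,e_m$ shows that $\nu$ satisfies the hypotheses of Lemma \ref{lemma_ball}. Thus $b(Q,w)=0$. The basis vectors enter $Q$ symmetrically, so $b(Q,\cdot)$ vanishes on every $\C e_j$, and by sublinearity on $W$. The basis was arbitrary, so by continuity $b$ vanishes on all sums of at most $m$ segments.

Cutting $Q$ along $[e_1,e_2]+R$ produces $K$ and a second prism $K'$. Hence $b(K,\cdot)+b(K',\cdot)=0$, and $b(K,\cdot)=0$ because $b\geq0$.

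Finally, for each $j$ some $g\in\SL(W,\C)$ maps $K$ to a translate of $K$ and satisfies $ge_j=-e_j$. With all unlisted basis vectors fixed, we may take
\begin{align*}
 (e_1,e_2,e_3)&\mapsto(-e_1,\,e_2-e_1,\,-e_3) &&\text{for } j=1,\\
 (e_1,e_2,e_3)&\mapsto(e_1-e_2,\,-e_2,\,-e_3) &&\text{for } j=2,\\
 (e_1,e_2,e_j)&\mapsto(e_2,\,e_1,\,-e_j) &&\text{for } j\geq3.
\end{align*}
For $w\in\C e_j$ it follows that $\mu(K,w)=\mu(K,-w)=\frac12b(K,w)=0$. By sublinearity, $\mu(K,\cdot)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $C\in\K(\C)$. Since $C\cdot(w+w')\subset C\cdot w+C\cdot w'$ and mixed volumes are monotone and Minkowski linear, $V(K[2m-1],C\cdot w)$ is sublinear in $w$. So $\Pi_C$ is well defined. As a function of $K$, this mixed volume is a continuous, translation invariant valuation, and it is unchanged when $(K,w)$ is replaced by $(gK,gw)$ with $g\in\SL(W,\C)$. Hence $\Pi_C$ has the stated properties. If $\Pi_C=\Pi_{C'}$ and $w\neq0$, then $h_{C\cdot w}-h_{C'\cdot w}$ is linear by Theorem \ref{thm_top}, so $C'$ is a translate of $C$.

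For the converse, let $Z$ have the stated properties. Contravariance means that $h(Z(gK),gw)=h(ZK,w)$ for $g\in\SL(W,\C)$.

\medskip
\textsc{Step 1:} {\it $Z$ is homogeneous of degree $2m-1$.}

Write $h(ZK,w)=\sum_{k=0}^{2m}\mu_k(K,w)$ with $\mu_k(\cdot,w)\in\Val_k$. The decomposition is unique, so each $\mu_k$ is $1$-homogeneous in $w$ and satisfies $\mu_k(gK,gw)=\mu_k(K,w)$. The components $\mu_0$ and $\mu_{2m}$ have the form $c(w)$ and $c(w)\vol(K)$ with an invariant function $c$. Since $\SL(W,\C)$ is transitive on $W\setminus\{0\}$, we get $c(w)=c(2w)=2c(w)$, so both components vanish. If $Z$ is not identically $\{0\}$, let $k$ be the least index with $\mu_k\neq0$. Then
\begin{displaymath}
 \mu_k(K,w)=\lim_{t\to0}t^{-k}h(Z(tK),w)
\end{displaymath}
is sublinear in $w$, and Lemma \ref{lemma_degree} shows that $k=2m-1$.

\medskip
We now identify $W^*$ with the space of complex linear functionals $\xi:W\to\C$ by $\langle\xi,w\rangle=\re\xi(w)$, so that $g^*\xi=\xi\circ g$. Fix a basis $e_1,\ldots,e_m$ of $W$ with dual basis $z_1,\ldots,z_m$.

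\medskip
\textsc{Step 2:} {\it There is a continuous $1$-homogeneous $G:\C\to\R$ such that}
\begin{equation}\label{eq_representation}
 h(ZK,w)=V(K[2m-1],f_w),\qquad f_w(\xi):=G(\xi(w)).
\end{equation}

Theorem \ref{thm_top} provides $f$ with $h(ZK,e_1)=V(K[2m-1],f)$. By contravariance and \eqref{eq_transform},
\begin{equation}\label{eq_orbit}
 h(ZK,ge_1)=V(K[2m-1],f\circ g^*),\quad g\in\SL(W,\C).
\end{equation}
If $ge_1=e_1$, then $f\circ g^*-f$ is linear by Theorem \ref{thm_top}, and thus $\delta f(\xi,\eta)=\delta f(g^*\xi,g^*\eta)$.

Let $\xi,\eta$ be independent over $\C$, with $\alpha:=\xi(e_1)\neq0$ and $\beta:=\eta(e_1)$. Given $\varepsilon>0$, choose $v_2\in\ker\xi$ with $\eta(v_2)=\varepsilon$, and a basis $v_3,\ldots,v_m$ of $\ker\xi\cap\ker\eta$. As $m\geq3$, we can rescale $v_m$ so that $g:(e_1,\ldots,e_m)\mapsto(e_1,v_2,\ldots,v_m)$ has determinant $1$. Then $g^*\xi=\alpha z_1$ and $g^*\eta=\beta z_1+\varepsilon z_2$. Letting $\varepsilon\to0$ gives
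\begin{displaymath}
 \delta f(\xi,\eta)=\delta f(\alpha z_1,\beta z_1).
\end{displaymath}
With $G(\alpha):=f(\alpha z_1)$, this says that $\delta f=\delta f_{e_1}$ on a dense set of pairs, hence everywhere. So $f-f_{e_1}$ is linear, and we may replace $f$ by $f_{e_1}$ in \eqref{eq_orbit}. Since $f_{e_1}\circ g^*=f_{ge_1}$, this proves \eqref{eq_representation} for $w\neq0$. For $w=0$ both sides vanish.

\medskip
\textsc{Step 3:} {\it $G$ is a support function.}

Apply \eqref{eq_prism} with $\xi=z_1$ and $\eta=z_2$. By \eqref{eq_representation}, the function
\begin{displaymath}
 F(w):=\delta f_w(z_1,z_2)=G(w_1)+G(w_2)+G(-w_1-w_2),\qquad w_j:=z_j(w),
\end{displaymath}
is the limit of the sublinear functions $(at)^{-1}h(ZP_t,\cdot)$, so it is sublinear. For $w=\alpha(e_1-e_2)$ and $w'=\beta e_1$ with $\alpha,\beta\in\C$, the inequality $F(w+w')\leq F(w)+F(w')$ reads
\begin{displaymath}
 G(\alpha+\beta)+G(-\alpha)+G(-\beta)\leq G(\alpha)+G(-\alpha)+G(\beta)+G(-\beta).
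\end{displaymath}
Hence $G$ is sublinear, and $G(\alpha)=\max_{c\in C}\re(c\alpha)$ for some $C\in\K(\C)$. Then
\begin{displaymath}
 f_w(\xi)=\max_{c\in C}\re\xi(cw)=h(C\cdot w,\xi),
\end{displaymath}
and \eqref{eq_representation} says that $Z=\Pi_C$.
\end{proof}

\end{document}
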